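\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\logit}{logit}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\title{The phase diagram of upper tails in block models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study dense block model random graphs conditioned on having too many copies of a graph $H$. Borgs, Chayes, Gaudio, Petti and Sen asked for the precise boundary of the symmetric regime, in which this conditioning does not split any community. We determine the boundary when the edge probabilities are $pa_{ij}$ and $p$ is a sufficiently small constant. For every matrix $(a_{ij})$ and every $H$ of maximum degree at least two, symmetry first breaks exactly when a single vertex gains by changing its neighborhood, and the transition is reentrant. For almost every positive matrix, and for a class of graphs $H$ containing all regular graphs of degree at least two, we find the entire symmetric regime. It is a union of intervals, indexed by the sets of communities that solve a quadratic program. It can have exponentially many components, and locating them is NP-hard. Finally, at every density, we solve the symmetry breaking phase of the bipartite Erd\H{o}s--R\'enyi graph in closed form.
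\end{abstract}

\noindent{\bf Keywords:} large deviation, stochastic block model, symmetry breaking, reentrant phase transition.

\tableofcontents

\section{Introduction}

A random graph can respond to a rare event in two ways. Its edge probabilities may simply be retuned, or vertices that were statistically identical may be forced into different roles. A basic problem in the large deviation theory of random graphs is to decide which of these happens.

For $G(n,p)$ with $p$ fixed, Chatterjee and Varadhan \cite{CV} reduced this problem to an entropy minimization over graphons. Lubetzky and Zhao \cite{LZ} then found the exact boundary between the two behaviors for the upper tail of the density of a regular graph $H$. As the target density grows, symmetry is lost at most once, and is then regained.

Borgs, Chayes, Gaudio, Petti and Sen \cite{BCGPS} proved the large deviation principle for block models. For regular $H$ they showed that the communities survive the conditioning when the target is near its mean or near its maximum. They exhibited symmetry breaking in three families of two-block models, and found the exact boundary for the bipartite Erd\H{o}s--R\'enyi graph. They closed with five questions \cite[Section 7]{BCGPS}. These concern reentrance in general block models, the precise boundary in general block models, uniqueness in the symmetric regime, the minimizers in the non-symmetric regime, and irregular subgraphs.

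This paper determines the boundary for block models whose edge probabilities are small constants, with any number of communities. The answer differs qualitatively from the homogeneous case. Our results are as follows.

\begin{enumerate}
\item We locate the first transition exactly, for every block model $(pa_{ij})$ with $p$ small and every $H$, regular or not, and we show that it is reentrant (Theorem \ref{thm:first}).
\item For almost every positive matrix $(a_{ij})$ and a large class of graphs $H$, we find the whole symmetric regime (Theorem \ref{thm:diagram}). We also describe all minimizers at targets bounded away from zero (Theorem \ref{thm:structure}).
\item Symmetry can be lost and regained many times. The assortative planted partition model with $m$ communities has $m+1$ symmetric intervals, and other models have more than $2^{m-1}$ (Corollary \ref{cor:examples}).
\item At every density, the minimizer is unique near the mean and near the maximum, for every block model and every $H$ (Proposition \ref{prop:ends}).
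\item At every density, we find the rate function and all minimizers for the bipartite Erd\H{o}s--R\'enyi graph (Theorem \ref{thm:bip}). For cliques in multipartite models we reduce the problem to an explicit finite-dimensional one (Theorem \ref{thm:multi}).
\end{enumerate}

The first three results need $p$ to be below a threshold that depends on the model and on $H$. We do not determine the boundary for general block models at all densities.

\subsection{The variational problem: a brief review}

We use the language of graph limits \cite{Lov}, and we identify graphons that agree almost everywhere. Fix rationals $\gamma_1,\dots,\gamma_m>0$ with sum $1$. Divide $[0,1]$ into intervals $I_1,\dots,I_m$ of these lengths, called \emph{communities}. A graphon is \emph{block constant} if it is constant on each $I_i\times I_j$. The base graphon $W_0=(p_{ij})$ is block constant, and we assume that its $m$ rows are distinct. The random graph $G_n$ has $\gamma_in$ vertices in community $i$, and independent edges with probabilities $p_{ij}$.

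Throughout, $H$ has $v$ vertices, $e$ edges, degrees $d_a$, and maximum degree $\Delta\ge2$. We write $T(f)=t(H,f)$ for the homomorphism density, and set $t_0=T(W_0)$ and $t_{\max}=T(\one_{W_0>0})$. We assume $t_0<t_{\max}$. With $h_p(u)=u\log\frac up+(1-u)\log\frac{1-u}{1-p}$, let
\begin{equation}\label{vp}
I_{W_0}(f)=\frac12\int h_{W_0(x,y)}(f(x,y))\,dx\,dy,\qquad
\phi(t)=\min\{I_{W_0}(f):T(f)\ge t\}.
\end{equation}

\begin{theorem}[\cite{BCGPS,GP}]\label{thm:ldp}
For $t_0<t<t_{\max}$ the minimum in \eqref{vp} is attained, and $n^{-2}\log\mathbb P(t(H,G_n)\ge t)\to-\phi(t)$. Conditionally on $t(H,G_n)\ge t$, the cut distance from $G_n$ to the set of minimizers tends to $0$ in probability.
\end{theorem}

In \cite{BCGPS} this is stated for a rate function $J_{W_0}$ on unlabeled graphons. By \cite{GP}, $J_{W_0}(\tilde f)$ is the infimum of $I_{W_0}$ over the class $\tilde f$. This infimum is attained, since $m$-colored graphons form a compact space \cite[Section 3]{GP} and $I_{W_0}$ is lower semicontinuous in the cut norm \cite{BCGPS}. So the two problems have the same minimizers up to equivalence.

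\begin{definition}
The \emph{symmetric regime} $\Sym$ is the set of $t\in[t_0,t_{\max}]$ for which every minimizer of \eqref{vp} is block constant.
\end{definition}

This agrees with the definition in \cite{BCGPS}; see Remark \ref{rem:def}. Our first observation answers the third question of \cite{BCGPS}, and covers irregular $H$ as well.

\begin{proposition}\label{prop:ends}
For every $W_0$ and $H$ there is $\eta>0$ such that the minimizer is unique and block constant for all $t\in[t_0,t_0+\eta]\cup[t_{\max}-\eta,t_{\max}]$.
\end{proposition}

\subsection{The one-vertex test}

For a graphon $f$, write $f_x=f(x,\cdot)$ for its \emph{row} at $x$. For an ordered pair $(a,b)$ of adjacent vertices of $H$, let $t^{ab}_f(x,y)$ be the density in $f$ of $H$ minus the edge $ab$, with $a$ placed at $x$ and $b$ at $y$. For $u:[0,1]\to[0,1]$, put
\[
K_f=\frac12\sum_{(a,b)}t^{ab}_f,\qquad
\tau^a_f(u)=\int\prod_{b\sim a}u(x_b)\prod_{bc\in E(H-a)}f(x_b,x_c)\prod_{c\ne a}dx_c,\qquad
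\tau_f=\sum_{a\in V(H)}\tau^a_f .
\]
Thus $K_f$ is the gradient of $T$, and $\tau_f(u)$ counts the copies of $H$ through a new vertex with row $u$. Let $\sigma(\theta)=1/(1+\exp(-\theta))$, with inverse $\logit$. For $\lambda\ge0$ define
\[
F_\lambda(f)=\sigma(\logit W_0+\lambda K_f),\qquad
G_i^{f,\lambda}(u)=\lambda\tau_f(u)-2\sum_j\int_{I_j}h_{p_{ij}}(u(y))\,dy ,
\]
where $F_\lambda(f)=W_0$ on the set where $W_0\in\{0,1\}$.

\begin{definition}
A fixed point $f$ of $F_\lambda$ \emph{passes the one-vertex test} if, for every $i$ and almost every $x\in I_i$, the row $f_x$ maximizes $G_i^{f,\lambda}$.
\end{definition}

If $Q$ is block constant, then $\tau_Q(u)$ depends only on the averages of $u$ over the communities. By Jensen's inequality, the test then amounts to maximizing $m$ explicit functions on $[0,1]^m$. For example, let $m=1$, $Q=r$, and let $H$ be $d$-regular. Then $G_1(u)=\lambda vr^{e-d}u^d-2h_p(u)$, and the test says that $(r^d,h_p(r))$ lies on the convex minorant of $x\mapsto h_p(x^{1/d})$. This is the criterion of \cite{LZ}.

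For $X\subseteq[0,1]$, let $\chi_X=\one_{X\times X}$. Let $Q^X_\lambda$ be the limit of the iterates $F^n_\lambda(\chi_X)$, which will exist whenever we use it. For $S\subseteq[m]$ write $I_S=\bigcup_{i\in S}I_i$ and $\gamma(S)=|I_S|$. The graphon $Q^S_\lambda:=Q^{I_S}_\lambda$ is block constant.

\subsection{The first transition}

In this subsection and the next, $W_0=pA$ for a fixed symmetric matrix $A=(a_{ij})$ with nonnegative entries and $t(H,A)>0$. We write $L=\log(1/p)$. All asymptotic notation refers to $p\to0$ with $H,\gamma,A$ fixed.

\begin{theorem}\label{thm:first}
There is $\epsilon_0\in(0,t_{\max})$ such that the following holds for all sufficiently small $p$. Let $\lambda_*$ be the infimum of those $\lambda\ge0$ for which $Q^\emptyset_\lambda$ fails the one-vertex test, and let $t_1=T(Q^\emptyset_{\lambda_*})$.
\begin{enumerate}
\item For $t\in[t_0,t_1]$ the minimizer is unique. It equals $Q^\emptyset_\lambda$ for some $\lambda\le\lambda_*$.
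\item For $t\in(t_1,\epsilon_0]$ no minimizer is block constant.
\item $t_1/t_0-1=\Theta(p^{\Delta-1}L)$.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{prop:ends}, this shows that every such model has a reentrant phase transition.

\subsection{The complete phase diagram}

\begin{assumption}\label{ass}
All $a_{ij}$ are positive. The graph $H$ has minimum degree at least $2$, and it has a spanning subgraph whose components are edges and cycles.
\end{assumption}

Every Hamiltonian graph qualifies. So does every $d$-regular graph with $d\ge2$, by Hall's theorem applied to its bipartite double cover.

Let $b_{ij}=\log(1/a_{ij})$. The phase diagram is governed by the quadratic program
\begin{equation}\label{qp}
\beta(s)=\min\Big\{B(z):\ 0\le z_i\le\gamma_i,\ \sum_iz_i=s\Big\},\qquad B(z)=\sum_{i,j}b_{ij}z_iz_j .
\end{equation}
The function $\beta$ is continuous. For a set $X$, let $z(X)=(|X\cap I_i|)_{i\le m}$, and let $z^S=z(I_S)$. Put
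\[
\lambda_s=\frac{2L}{vs^{v-2}},\qquad
\Lambda_s=[0.9\lambda_s,2\lambda_s]\ \text{ for }0<s<1,\qquad \Lambda_1=[0.9\lambda_1,\infty).
\]

\begin{theorem}\label{thm:structure}
Suppose Assumption \ref{ass} holds, and fix $\epsilon>0$. For small $p$ and all $t\in[\epsilon,1)$, every minimizer equals $Q^X_\lambda$ for some set $X$ and some $\lambda\in\Lambda_{|X|}$. It is uniformly within $\sqrt p$ of $\chi_X$, and it is constant on products of the sets $I_i\cap X$ and $I_i\setminus X$. Uniformly in $t$,
\[
|X|=t^{1/v}+O(\sqrt p),\qquad B(z(X))=\beta(t^{1/v})+o(1),\qquad 2\phi(t)=t^{2/v}L+\beta(t^{1/v})+o(1).
\]
If $|X|<1$, then $\lambda=(1+o(1))\lambda_{|X|}$.
\end{theorem}

So the conditioned graph contains a near-clique, whose composition is chosen by \eqref{qp}. Symmetry is restored when this near-clique consists of whole communities.

\begin{definition}
A nonempty set $S\subseteq[m]$ is \emph{dominant} if $z^S$ solves \eqref{qp} for $s=\gamma(S)$. Let
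\[
\mu_S^-=\max_{i\in S}(bz^S)_i,\qquad \mu_S^+=\min_{j\notin S}(bz^S)_j,\qquad \mu^+_{[m]}=\infty .
\]
A dominant set $S$ is \emph{nondegenerate} if $\mu_S^-<\mu_S^+$ and every solution of \eqref{qp} for $s=\gamma(S)$ is the image of $z^S$ under a permutation of $[m]$ that preserves $\gamma$ and $A$.
\end{definition}

The following is our main theorem.

\begin{theorem}\label{thm:diagram}
Suppose Assumption \ref{ass} holds and $p$ is sufficiently small.
\begin{enumerate}
\item Every $t\in\Sym$ with $t>t_1$ is within $O(\sqrt p)$ of $\gamma(S)^v$ for some dominant $S$.
\item Let $S$ be dominant and nondegenerate, and let $s=\gamma(S)$. The values $\lambda\in\Lambda_s$ for which $Q^S_\lambda$ passes the one-vertex test form a closed interval, with endpoints
\[
\lambda_S^\pm=\frac{2}{vs^{v-1}}\big(sL+\mu_S^\pm+o(1)\big).
\]
Let $t_S^\pm=T(Q^S_{\lambda_S^\pm})$, with $t^+_{[m]}=1$. In a neighborhood of $s^v$ that does not depend on $p$, the symmetric regime is exactly $[t_S^-,t_S^+]$. On this interval the minimizer is unique up to relabeling.
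\item For Lebesgue almost every $A$, all dominant sets are nondegenerate. Whenever they are,
\[
\Sym=[t_0,t_1]\ \cup\bigcup_{S\text{ dominant}}[t_S^-,t_S^+].
\]
\end{enumerate}
\end{theorem}

When $H$ is $d$-regular, the endpoints satisfy
\begin{equation}\label{endpoints}
t_S^\pm=s^v-(1+o(1))\,e\,s^{v-2}\,p^{d-1}\exp(-d\mu_S^\pm/s)\sum_{i,j\in S}\frac{\gamma_i\gamma_j}{a_{ij}} .
\end{equation}

\begin{corollary}\label{cor:examples}
Let $H$ be as in Assumption \ref{ass}, and let $m\ge2$.
\begin{enumerate}
\item Consider the planted partition model: $\gamma_i=1/m$, $a_{ii}=a>0$, and $a_{ij}=a'>0$ for $i\ne j$. For small $p$, $\Sym$ has exactly $m+1$ components if $a>a'$, and exactly two if $a<a'$.
\item There is a model with $m$ communities for which $\Sym$ has more than $2^{m-1}$ components for all small $p$.
\item Given rational $\gamma$, $b$ and $s$, it is NP-hard to decide whether $\operatorname{dist}(s^v,\Sym)\to0$ as $p\to0$.
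\end{enumerate}
\end{corollary}

\subsection{Bipartite and multipartite models at all densities}

Let $f^\gamma_r$ be the graphon with two communities, of sizes $\gamma$ and $1-\gamma$, that equals $r$ between them and $0$ inside them. Let $\hat\psi$ be the convex minorant of $\psi(x)=h_p(x^{1/d})$. By \cite[Lemma A.1]{LZ}, the set $\{\hat\psi<\psi\}$ is either empty or an interval $(q_-^d,q_+^d)$. In the latter case, the line extending $\hat\psi$ from this interval meets $\psi$ only at $q_\pm^d$.

\begin{theorem}\label{thm:bip}
Let $W_0=f^\gamma_p$ with $0<p<1$, and let $H$ be bipartite and $d$-regular with $d\ge2$. For $r\in[p,1]$ and $t=T(f^\gamma_r)$,
\[
\phi(t)=\gamma(1-\gamma)\,\hat\psi(r^d).
\]
Suppose $r^d=\alpha q_+^d+(1-\alpha)q_-^d$ with $0<\alpha<1$. Then the minimizers are exactly the graphons in which a fraction $\alpha$ of one community is joined to the other community with density $q_+$, and the rest with density $q_-$. Up to relabeling, there are two minimizers if $\gamma\ne1/2$, and one if $\gamma=1/2$.
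\end{theorem}

In particular, uniqueness can fail throughout the non-symmetric regime.

\begin{theorem}\label{thm:multi}
Suppose $p_{ii}=0$ for all $i$, $H$ is a clique, and $t_0<t<t_{\max}$. Then the minimum in \eqref{vp} is attained by a step graphon that splits each community into at most two parts. Moreover, $t\in\Sym$ if and only if every minimizer of this form is block constant.
\end{theorem}

\subsection{History and related work}

Reentrance for triangles in $G(n,p)$ goes back to \cite{CDey,CV}. The idea that a planted clique is nearly optimal for fixed $t$ and small $p$ comes from \cite{CV}, and is used for two-block examples in \cite{BCGPS}. The extremal inequality behind it is due to Alon \cite{Alon}. When $p\to0$ with $n$, hubs and cliques determine the rate function to leading order \cite{BGLZ}; see \cite{BD} for block models. Leading order estimates cannot decide whether a minimizer is exactly block constant. Lim, Im, Kim, Nam and Yang \cite{LIKNY} recently showed that, for $G(n,p)$ and regular $H$, the minimizer has two blocks just beyond the nonexceptional points of the Lubetzky--Zhao boundary. Exponential random graphs on block models are studied in \cite{Mag}.

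The fixed point equation, and its analysis by contraction, follow Chatterjee and Diaconis \cite{CDia}. The necessity of the one-vertex test is a form of Zykov symmetrization \cite{Zyk}. Closely related conditions are used for constrained entropy maximization in \cite{KRRS,RS}.

The new point here is that the test is sufficient. The proofs of sufficiency in \cite{LZ,BCGPS} rest on the generalized H\"older inequality, which is not sharp for general block models. We argue by comparison instead. If a minimizer has exceptional vertices, then its Lagrange multiplier differs from that of the block constant candidate, with a definite sign. At low density this difference outweighs the direct effect of the exceptional vertices. Their rows then witness that the candidate fails the test.

\medskip
\noindent\textbf{Outline:} Section \ref{sec:opt} derives the optimality conditions. Section \ref{sec:first} treats the first transition, and Section \ref{sec:diagram} the rest of the phase diagram. Section \ref{sec:ex} contains the examples, and Section \ref{sec:all} the bipartite and multipartite models. Section \ref{sec:open} lists open questions.

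\section{Optimality conditions}\label{sec:opt}

\subsection{Preliminaries}

Write $\cE=2I_{W_0}$, $\Omega=\{0<W_0<1\}$ and $R=\Omega\cap\{K_{W_0}>0\}$. The set $R$ has positive measure because $t_0<t_{\max}$. A graphon has finite entropy if and only if it equals $W_0$ off $\Omega$. If such a graphon satisfies $f\ge W_0$, then $f$ lies between $W_0$ and a multiple of $W_0$. Hence, within $\Omega$, $K_f$ is positive exactly on $R$.

Expanding the products in the definitions gives
\begin{equation}\label{ids}
\int K_ff=eT(f),\qquad \int\tau_f^a(f_x)\,dx=T(f),\qquad T(g)-T(f)\ge\int K_f(g-f)\ \text{ for }g\ge f,
\end{equation}
and, with $C=C(H)$,
\begin{equation}\label{lip}
\begin{gathered}
|\tau_f(u)-\tau_g(w)|\le C(\|f-g\|_1+\|u-w\|_1),\\
|K_f(x,y)-K_g(x,y)|\le C(\|f-g\|_1+\|f_x-g_x\|_1+\|f_y-g_y\|_1).
\end{gathered}
\end{equation}
Every fixed point of $F_\lambda$ is at least $W_0$, and equals $W_0$ off $R$. By \eqref{ids},
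\begin{equation}\label{strict}
T(f)<T(g)\quad\text{if $f\le g$ are distinct fixed points, possibly for different }\lambda.
\end{equation}
For block constant $Q$, we regard block constant rows as vectors in $[0,1]^m$. Then $\partial_j\tau_Q(Q_i)=2\gamma_jK_Q(i,j)$, where $Q_i$ is the $i$th row of $Q$. So if $Q=F_\lambda(Q)$, then $Q_i$ is a critical point of $G_i^{Q,\lambda}$ in the coordinates with $0<p_{ij}<1$.

We use \emph{Finner's inequality} \cite{Fin} in the following form. If $g_1,\dots,g_k\ge0$ are functions on a product of probability spaces, and each variable occurs in at most $\Delta$ of them, then $\int\prod g_j\le\prod\|g_j\|_\Delta$.

\begin{lemma}\label{lem:nec}
Let $f$ be a minimizer for some $t\in(t_0,t_{\max})$. Then $T(f)=t$, and there is $\lambda>0$ such that $f$ is a fixed point of $F_\lambda$ that passes the one-vertex test.
\end{lemma}

\begin{proof}
We have $f\ge W_0$, since otherwise $\max(f,W_0)$ is feasible and cheaper. Also $T(f)=t$, since otherwise we could move $f$ toward $W_0$. As $t<t_{\max}$, there is a symmetric set $N\subseteq R$ of positive measure on which $f$ is bounded away from $1$. Put $\lambda=\int_Nh'_{W_0}(f)\big/\int_NK_f\ge0$. We claim that for any graphons $f_\delta$ with $\|f_\delta-f\|_1=O(\delta)$,
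\begin{equation}\label{lagr}
\lambda T(f_\delta)-\cE(f_\delta)\le\lambda T(f)-\cE(f)+o(\delta)\qquad(\delta\to0).
\end{equation}
Indeed, add a small constant $\theta$ to $f_\delta$ on $N\cap\{|f_\delta-f|\le\sqrt\delta\}$. This changes $T$ by $\theta(\int_NK_f+o(1))$, and it changes $\cE$ by $\theta(\int_Nh'_{W_0}(f)+o(1))$. Some $\theta=O(\delta)$ restores $T=t$, and the minimality of $f$ gives \eqref{lagr}.

If $f=1$ on a subset of $\Omega$ of positive measure, then lowering $f$ by $\delta$ there decreases $\cE$ by order $\delta\log(1/\delta)$. This contradicts \eqref{lagr}, so $f<1$ on $\Omega$. Next take $f_\delta=f\pm\delta V$, where $V$ is bounded, symmetric, and supported on a part of $\Omega$ where $f$ is bounded away from $1$. We obtain $h'_{W_0}(f)=\lambda K_f$ on $\Omega$, which is the equation $f=F_\lambda(f)$. Since $f\ne W_0$, we have $\lambda>0$.

Finally, write $G_i=G_i^{f,\lambda}$. Suppose that $G_i(u)\ge G_i(f_x)+\eta$ for some $u$, some $\eta>0$, and all $x$ in a subset of $I_i$ of positive measure. Take a part $Z$ of this set with measure $\delta$. Replace $f(x,y)$ and $f(y,x)$ by $u(y)$ for $x\in Z$ and $y\notin Z$. This changes $\lambda T-\cE$ by
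\[
\int_Z\big(G_i(u)-G_i(f_x)\big)\,dx+O(\delta^2)\ge\eta\delta-O(\delta^2),
\]
contradicting \eqref{lagr}. The set where $G_i$ is finite is separable in $L^1$, and $G_i$ is continuous on it. So countably many $u$ suffice, and $f$ passes the test.
\end{proof}

\begin{remark}\label{rem:def}
The definition in \cite{BCGPS} asks only that each minimizer $f$ be equivalent to a block constant graphon. Such an $f$ is a step function with at most $m$ classes, and so is $K_f$, with the same classes. The equation $f=F_\lambda(f)$ shows that $W_0$ is constant on products of these classes too. Since $W_0$ has $m$ distinct rows, the classes are the communities.
\end{remark}

\begin{lemma}\label{lem:fix}
Let $\cU=\{f:\underline f\le f\le\overline f\}$. Suppose that for all $\lambda$ in an interval, $F_\lambda$ maps $\cU$ into itself and is a $\frac12$-contraction in $\|\cdot\|_\infty$. Then $F_\lambda$ has a unique fixed point $Q_\lambda$ in $\cU$, and the following hold.
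\begin{enumerate}
\item[(a)] If $W_0$ and $\underline f$ are step functions for a partition, so is $Q_\lambda$.
\item[(b)] Let $f$ be any fixed point of $F_\lambda$. If $f\ge\underline f$ then $f\ge Q_\lambda$, and if $f\le\overline f$ then $f\le Q_\lambda$.
\item[(c)] $Q_\lambda$ is nondecreasing in $\lambda$, and $T(Q_\lambda)$ is strictly increasing. Also
\[
\|Q_\lambda-Q_{\lambda'}\|_\infty\le2\|F_\lambda(Q_\lambda)-F_{\lambda'}(Q_\lambda)\|_\infty .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q_\lambda=\lim F_\lambda^n(\underline f)=\lim F^n_\lambda(\overline f)$, and $F_\lambda(f)$ is nondecreasing in both $f$ and $\lambda$. This gives (a), (b), and the monotonicity of $Q_\lambda$. Different values of $\lambda$ have different fixed points because $K_{Q_\lambda}>0$ on $R$, so \eqref{strict} applies. The last bound follows from the triangle inequality and the contraction property.
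\end{proof}

\subsection{Proof of Proposition \ref{prop:ends}}

Take $\underline f=W_0$ and $\overline f=\one_{W_0>0}$. For $f\in\cU$ we have $F_\lambda(f)=W_0$ off $R$, and $K_f\ge c>0$ on $R$. Since $\sigma'(\theta)\le\exp(-\theta)$, the Lipschitz constant of $F_\lambda$ on $\cU$ is at most $C\lambda\exp(-c\lambda)$. So there are $0<\ell_1<\ell_2$ such that Lemma \ref{lem:fix} applies on $[0,\ell_1]$ and on $[\ell_2,\infty)$.

A fixed point with $\lambda\ge\ell_1$ has $T(f)\ge T(F_{\ell_1}(\underline f))>t_0$. A fixed point with $\lambda\le\ell_2$ has $T(f)\le T(F_{\ell_2}(\overline f))<t_{\max}$. Hence for $t$ near $t_0$ every minimizer is $Q_\lambda$ with $\lambda\le\ell_1$, and for $t$ near $t_{\max}$ every minimizer is $Q_\lambda$ with $\lambda\ge\ell_2$. In both cases the equation $T(Q_\lambda)=t$ determines $\lambda$. At $t=t_0$ the minimizer is $W_0$. At $t=t_{\max}$ it equals $1$ on $R$ and $W_0$ elsewhere. \qed

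\section{The first transition}\label{sec:first}

In this section $W_0=pA$ and $p$ is small. The positive constants $c,C$ depend only on $H,\gamma,A$. Note that $t_0=\Theta(p^e)$, and that $t_{\max}$ does not depend on $p$. We state four lemmas, deduce Theorem \ref{thm:first}, and then prove the lemmas.

\begin{lemma}\label{lem:apriori}
There are constants $M$, $D\ge2$ and $\epsilon_0\in(0,t_{\max})$ with the following property. Let $f$ be a fixed point of $F_\lambda$ that passes the test.
\begin{enumerate}
\item[(a)] If $T(f)\le2t_0$, then $\lambda<MLp^{\Delta-e}$.
\item[(b)] If $f$ is a block constant minimizer for some $t\le\epsilon_0$, then $f\le DW_0$ and $\lambda<MLp^{\Delta-e}$.
\end{enumerate}
\end{lemma}

Put $\Lambda=[0,MLp^{\Delta-e}]$ and $Q_\lambda=Q^\emptyset_\lambda$.

\begin{lemma}\label{lem:branch}
Lemma \ref{lem:fix} applies on $\Lambda$ with $\cU=\{W_0\le f\le DW_0\}$, and the fixed point is $Q_\lambda$. For $\lambda,\lambda'\in\Lambda$,
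\[
\|Q_\lambda-Q_{\lambda'}\|_\infty\le Cp^e|\lambda-\lambda'|,\qquad
T(Q_\lambda)-t_0=\Theta(\lambda p^{2e-1}),\qquad
\cE(Q_\lambda)\le C_0L^2p^{2\Delta-1}.
\]
\end{lemma}

In particular $T(Q_\lambda)\le2t_0$ on $\Lambda$. Given $\eta>0$, call $u$ a \emph{hub for $(f,\lambda)$} if it maximizes some $G_i^{f,\lambda}$ and $\lambda\tau_f(u)\ge\eta L$.

\begin{lemma}\label{lem:hub}
There is a constant $\eta>0$ such that the following hold for $\lambda\in\Lambda$.
\begin{enumerate}
\item[(a)] Let $f$ be a fixed point of $F_\lambda$ that passes the test and has $\cE(f)\le C_0L^2p^{2\Delta-1}$. If $(f,\lambda)$ has no hub, then $f=Q_\lambda$.
\item[(b)] If $(Q_\lambda,\lambda)$ has no hub, then $Q_\lambda$ passes the test.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:comp1}
Let $\lambda'<\lambda$ lie in $\Lambda$. Let $f$ be a fixed point of $F_{\lambda'}$ with $T(f)\le T(Q_\lambda)$. If $(f,\lambda')$ has a hub, then $Q_\lambda$ fails the test.
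\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:first}]
The set of $\lambda\in\Lambda$ for which $Q_\lambda$ passes the test is closed and contains $0$. By Lemma \ref{lem:apriori}(a), it omits the right endpoint of $\Lambda$. If $Q_{\lambda'}$ fails, then it has a hub by Lemma \ref{lem:hub}(b). Lemma \ref{lem:comp1} with $f=Q_{\lambda'}$ then shows that $Q_\lambda$ fails for all larger $\lambda\in\Lambda$. So this set is $[0,\lambda_*]$.

A hub for $(Q_\lambda,\lambda)$ satisfies $\eta L\le\lambda\tau_{Q_\lambda}(u)\le C\lambda p^{e-\Delta}$. Hence $\lambda_*=\Theta(Lp^{\Delta-e})$, and Lemma \ref{lem:branch} gives Statement 3.

Let $t\in(t_0,t_1]$, so that $t=T(Q_\lambda)$ for some $\lambda\le\lambda_*$. Let $f$ be a minimizer, with multiplier $\lambda'$. Then $\cE(f)\le\cE(Q_\lambda)$, and $\lambda'\in\Lambda$ by Lemma \ref{lem:apriori}(a). Also $f\ge Q_{\lambda'}$ by Lemma \ref{lem:fix}(b). Suppose $f\ne Q_{\lambda'}$. By \eqref{strict}, $T(Q_{\lambda'})<T(f)=T(Q_\lambda)$, so $\lambda'<\lambda$. By Lemma \ref{lem:hub}(a), $(f,\lambda')$ has a hub. Lemma \ref{lem:comp1} now says that $Q_\lambda$ fails the test, a contradiction. So $f=Q_{\lambda'}$, and $T(f)=t$ forces $\lambda'=\lambda$. This proves Statement 1.

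Finally, suppose that some minimizer for $t\in(t_0,\epsilon_0]$ is block constant. By Lemmas \ref{lem:apriori}(b) and \ref{lem:branch}, it equals $Q_\lambda$ for some $\lambda\in\Lambda$. It passes the test, so $\lambda\le\lambda_*$ and $t\le t_1$. This proves Statement 2.
\end{proof}

\subsection{Proofs of supporting lemmas}

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $\bar a=\max a_{ij}$. If $a_{ij}>0$, then $h_{p_{ij}}\le L+C$ on $[0,1]$. So for any rows $u_x$ that vanish wherever $(W_0)_x$ does, the test gives
\begin{equation}\label{testint}
\lambda\int\big(\tau_f(u_x)-\tau_f(f_x)\big)\,dx\le3L .
\end{equation}
For (a), take $u_x=(W_0)_x/(\bar ap)$. The function $\tau^a_f$ is homogeneous of degree $d_a$, and $f\ge W_0$. By \eqref{ids}, we get $\lambda\big((\bar ap)^{-\Delta}t_0-2vt_0\big)\le3L$, as required.

For (b), let $Z$ contain a fraction $\theta$ of each community. Raising $W_0$ to $1$ on $Z^2\cap\{W_0>0\}$ gives a graphon with $T\ge\theta^vt_{\max}$ and $\cE\le2\theta^2L$. Take $\epsilon_0=\theta^vt_{\max}$, and let $q=\|f\|_\infty$. Since $f$ is block constant and $h_{p_{ij}}(y)\ge Ly-C$, we get $q\le C\theta^2+o(1)$. Thus $q\le q_0$, where the constant $q_0\le1/2$ can be made as small as we wish by the choice of $\theta$.

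Taking $u_x=f_x/q$ in \eqref{testint} gives
\begin{equation}\label{lamT}
\lambda T(f)\le6Lq^\Delta .
\end{equation}
On the other hand, \eqref{ids} and the fixed point equation give $e\lambda T(f)=\int_\Omega fh'_{W_0}(f)\ge cq\log(q/\bar ap)$. Hence $\log(q/\bar ap)-C_1Lq\le0$, with $C_1$ independent of $q_0$. The left side is concave in $q$. It is positive at $q=2\bar ap$, and also at $q=q_0$ if we choose $q_0<1/(2C_1)$. Therefore $q<2\bar ap$. This gives $f\le DW_0$, and \eqref{lamT} gives the bound on $\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:branch}]
For $f,g\in\cU$ we have $K_f\le Cp^{e-1}$ and $\|K_f-K_g\|_\infty\le Cp^{e-2}\|f-g\|_\infty$. So $\lambda K_f\le CLp^{\Delta-1}=o(1)$, and $F_\lambda(f)=(1+o(1))W_0$. The relevant values of $\sigma'$ are $O(p)$, so the Lipschitz constant of $F_\lambda$ is $O(\lambda p^{e-1})=o(1)$. Since $F_\lambda(0)=W_0\in\cU$, the fixed point is $Q_\lambda$.

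The first estimate follows from Lemma \ref{lem:fix}(c). On $R$ we have $K_{Q_\lambda}=\Theta(p^{e-1})$, and hence $Q_\lambda-W_0=\Theta(\lambda p^e)$. This gives the second estimate. It also gives $\cE(Q_\lambda)\le C(\lambda p^e)^2/p$, which is the third.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hub}]
Fix $\omega\in(0,1]$, and suppose $a_{ij}>0$. Using $h''_{p_{ij}}(y)\ge1/y$ in Taylor's formula, and then the concavity of the logarithm, we get for $0\le y\le\omega$ and small $p$
\begin{equation}\label{ent}
h_{p_{ij}}(p_{ij}+y)\ge\frac y2\log\Big(1+\frac{y}{2p_{ij}}\Big)\ge\frac{y^2}{2\omega}\log\Big(1+\frac{\omega}{2p_{ij}}\Big)\ge\frac{Ly^2}{3\omega}.
\end{equation}
Let $f$ be as in (a), or let $f=Q_\lambda$. By \eqref{ent} with $\omega=1$,
\[
\|f-W_0\|_\Delta^\Delta\le\|f-W_0\|_2^2\le3C_0Lp^{2\Delta-1}=o(p^\Delta).
\]
We claim that every maximizer $u$ of $G_i^{f,\lambda}$ is either a hub or satisfies $\|u\|_\Delta\le Cp$.

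Let $u_0$ be the $i$th row of $W_0$, and put $w=u-u_0$ and $J=\sum_j\int_{I_j}h_{p_{ij}}(u)$. Comparing $u$ with $\max(u,u_0)$ shows that $w\ge0$. Comparing $u$ with $u_0$ shows that $2J\le\lambda\tau_f(u)$. In $\tau^a_f(u)$, expand each factor $f$ as $W_0+(f-W_0)$. Apply Finner's inequality to the terms that contain $f-W_0$. This gives
\[
\tau^a_f(u)\le Cp^{e-d_a}\big(\|u\|_1^{d_a}+o(1)\|u\|_\Delta^{d_a}\big).
\]
Since $p^{\Delta-d}y^d\le p^\Delta+y^\Delta$ for $d\le\Delta$, there is a constant $C_2\ge1$ with
\[
2J\le\lambda\tau_f(u)\le C_2L\big(p^\Delta+\|w\|_1^2+o(1)\|w\|_2^2\big).
\]
By \eqref{ent}, $J\ge L\|w\|_2^2/3$. Put $\omega=1/(6C_2)$ and $\omega'=\omega\min_j\gamma_j$. If $\|w\|_1>\omega'$, then $\lambda\tau_f(u)\ge\eta L$ with $\eta=2\omega'^2/3$, so $u$ is a hub.

Otherwise, the average of $w$ over each community is at most $\omega$. Jensen's inequality and \eqref{ent} then give $J\ge L\|w\|_1^2/(3\omega)$. Hence $2J\le C_2Lp^\Delta+J/2+o(J)$, and so $\|w\|_\Delta^\Delta\le\|w\|_2^2\le3C_2p^\Delta$. This proves the claim.

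In (a), almost every row therefore has $\|f_x\|_\Delta\le Cp$. Finner's inequality gives $K_f\le Cp^{e-1}$. So $f=F_\lambda(f)\le DW_0$, and $f=Q_\lambda$.

In (b), take a block constant maximizer $u$ of $G_i^{Q_\lambda,\lambda}$. By the claim, $u\in[0,Cp]^m$. On this cube, in the coordinates with $a_{ij}>0$, the entropy term has Hessian at least $c/p$ times the identity. The Hessian of $\lambda\tau_{Q_\lambda}$ is $O(\lambda p^{e-2})=O(L)$. So $G_i^{Q_\lambda,\lambda}$ is strictly concave there. The $i$th row of $Q_\lambda$ is a critical point in the cube, and hence equals $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp1}]
Write $Q=Q_\lambda$, $Q'=Q_{\lambda'}$ and $\delta=\lambda-\lambda'$. Let $u$ be a hub that maximizes $G_i^{f,\lambda'}$, and let $w=Q_i$. We have $Q\ge Q'$, and $f\ge Q'$ by Lemma \ref{lem:fix}(b). By Lemma \ref{lem:branch},
\[
T(f)-T(Q')\le T(Q)-T(Q')\le Cp^{2e-1}\delta .
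\]
The function $\tau^a_f-\tau^a_{Q'}$ is nonnegative, nondecreasing, and homogeneous of degree $d_a$. Moreover $cp\,u\le Q'_x\le f_x$ for $x\in I_i$. Therefore
\[
\gamma_i(cp)^{d_a}\big(\tau_f^a(u)-\tau^a_{Q'}(u)\big)\le\int\big(\tau^a_f(Q'_x)-\tau^a_{Q'}(Q'_x)\big)\,dx\le T(f)-T(Q').
\]
Summing over $a$ gives $\tau_f(u)-\tau_{Q'}(u)\le Cp^{2e-1-\Delta}\delta\le CLp^{e-1}$. As $u$ is a hub, $\tau_f(u)\ge cp^{e-\Delta}$. Since $Lp^{\Delta-1}\to0$, it follows that $\tau_Q(u)\ge\tau_{Q'}(u)\ge cp^{e-\Delta}/2$. Consequently
\begin{align*}
\lambda\tau_Q(u)-\lambda'\tau_f(u)&\ge\delta\tau_Q(u)-\lambda'\big(\tau_f(u)-\tau_{Q'}(u)\big)\ge\delta\big(cp^{e-\Delta}/2-CLp^{e-1}\big),\\
\lambda\tau_Q(w)-\lambda'\tau_f(w)&\le\delta\tau_Q(w)+\lambda'\big(\tau_Q(w)-\tau_{Q'}(w)\big)\le C\delta p^e .
\end{align*}
For the last inequality we used $\tau_Q(w)-\tau_{Q'}(w)\le Cp^{e-1}\|Q-Q'\|_\infty$. For small $p$, the lower bound in the first line exceeds the upper bound in the second. Since $G_i^{f,\lambda'}(u)\ge G_i^{f,\lambda'}(w)$, we conclude that $G_i^{Q,\lambda}(u)>G_i^{Q,\lambda}(w)$.
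\end{proof}

\section{The phase diagram for positive block models}\label{sec:diagram}

Assumption \ref{ass} is in force throughout this section. In particular $e\ge v$. All sets $X$ have measure at least a fixed $s_0>0$, and the constants may depend on $s_0$.

\subsection{Fixed points near a clique}

Let $|X|=s$. Since $H$ has minimum degree at least $2$,
\begin{equation}\label{clique}
K_{\chi_X}=es^{v-2}\chi_X,\qquad
\tau_{\chi_X}(u)=s^{v-1}\sum_a\Big(\frac1s\int_Xu\Big)^{d_a}.
\end{equation}

\begin{lemma}\label{lem:logistic}
There is $\eta>0$ such that the following holds for small $p$. Let $\lambda\ge0.9\lambda_s$ and $\theta=\logit p_{ij}+\lambda k$.
\begin{enumerate}
\item[(a)] If $|k-es^{v-2}|\le\eta$, then $1-\sigma(\theta)\le p^{3/4}$ and $\lambda\sigma'(\theta)\le p^{3/4}$.
\item[(b)] If $|k|\le\eta$ and $\lambda\le2\lambda_s$, then $\sigma(\theta)\le p^{3/4}$ and $\lambda\sigma'(\theta)\le p^{3/4}$.
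\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda=\kappa\lambda_s$. Then $\lambda\le C\kappa L$ and $\lambda es^{v-2}\ge2\kappa L$. For small $\eta$ and $p$, we get $\theta\ge0.85\kappa L\ge0.765L$ in (a), and $\theta\le-0.85L$ in (b). Now use $\min(\sigma,1-\sigma)\le\exp(-|\theta|)$ and $\sigma'\le\exp(-|\theta|)$.
\end{proof}

Let $\cU_X$ be the set of graphons with $\|f-\chi_X\|_\infty\le\sqrt p$. By \eqref{lip}, \eqref{clique} and Lemma \ref{lem:logistic}, Lemma \ref{lem:fix} applies to $\cU_X$ for $\lambda\in\Lambda_s$. The fixed point is $Q^X_\lambda$. It is constant on products of the sets $I_i\cap X$ and $I_i\setminus X$, and
\begin{equation}\label{stiff}
\|Q^X_\lambda-Q^X_{\lambda'}\|_\infty\le Cp^{3/4}|\lambda-\lambda'|.
\end{equation}
We have $h_{p_{ij}}(y)=L+b_{ij}+o(1)$ for $y\ge1-\sqrt p$, and $h_{p_{ij}}(y)=o(1)$ for $y\le\sqrt p$. So for $f\in\cU_X$ and $z=z(X)$,
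\begin{equation}\label{values}
T(f)=s^v+O(\sqrt p),\qquad \cE(f)=s^2L+B(z)+o(1).
\end{equation}
If also $\lambda\le2\lambda_s$, and we put $\mu=\frac12\lambda vs^{v-1}-sL$, then
\begin{equation}\label{rowvalues}
G_i^{f,\lambda}(u)=\begin{cases}2\big(\mu-(bz)_i\big)+o(1)&\text{if }\|u-\one_X\|_\infty\le\sqrt p,\\ o(1)&\text{if }\|u\|_\infty\le\sqrt p.\end{cases}
\end{equation}

\subsection{Proof of Theorem \ref{thm:structure}}

\begin{lemma}\label{lem:alon}
Every graphon $g$ satisfies $T(g)\le(\int g)^{v/2}$. If equality holds and $\int g>0$, then $g=\chi_Y$ for some set $Y$.
\end{lemma}

\begin{proof}
Let $\xi_k$ be the eigenvalues of $g$. For $\ell\ge3$,
\[
t(C_\ell,g)=\sum\xi_k^\ell\le\|g\|_2^\ell\le\Big(\int g\Big)^{\ell/2}.
\]
Equality forces $g$ to have rank one and values in $\{0,1\}$, so that $g=\chi_Y$. Multiplying over the components of the spanning subgraph proves the inequality. It also settles the equality case if some component is a cycle.

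Otherwise the spanning subgraph is a perfect matching, and another edge of $H$ joins two of its edges. With $D(x)=\int g_x$, equality then forces $\int D(x)g(x,y)D(y)\,dx\,dy=(\int D)^2$. Hence $g=\chi_{\{D>0\}}$.
\end{proof}

\begin{lemma}\label{lem:rows}
Let $p\to0$ along a sequence for which $|Y|=s$, $\|f-\chi_Y\|_1\to0$ and $\lambda/\lambda_s\to\kappa\in[0,\infty]$. The following hold uniformly over all maximizers $u$ of the functions $G_i^{f,\lambda}$.
\begin{enumerate}
\item[(a)] If $\kappa<1$, then $\|u\|_1\to0$.
\item[(b)] If $\kappa=1$, then $\min(\|u\|_1,\|u-\one_Y\|_1)\to0$.
\item[(c)] If $\kappa>1$, then $\int_Yu\to s$. If in addition $\kappa<\infty$ or $s=1$, then $\|u-\one_Y\|_1\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=s^{-1}\int_Yu$ and $\pi(\xi)=v^{-1}\sum_a\xi^{d_a}$. Note that $h_{p_{ij}}(y)=Ly+O(1)$. By \eqref{lip} and \eqref{clique}, uniformly in $u$,
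\[
\frac{G_i^{f,\lambda}(u)}{2L}=s\Big(\frac{\lambda}{\lambda_s}\pi(\xi)-\xi\Big)-\int_{Y^c}u+o\Big(1+\frac\lambda{\lambda_s}\Big).
\]
We have $\pi(\xi)\le\xi^2$ and $\pi(1)=1$. So on $[0,1]$, the function $\kappa\pi(\xi)-\xi$ is maximized only at $0$ if $\kappa<1$, only at $0$ and $1$ if $\kappa=1$, and only at $1$ if $\kappa>1$. When $\kappa=\infty$, divide by $\lambda/\lambda_s$ first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
It suffices to show that every sequence of minimizers $f$, with $p\to0$ and $t\in[\epsilon,1)$, has a subsequence along which the conclusions hold. We may assume $t\to s^v$.

Raising $W_0$ to $1$ on a clique whose composition solves \eqref{qp} gives
\begin{equation}\label{upper}
\cE(f)\le t^{2/v}L+\beta(t^{1/v}).
\end{equation}
Since $\cE(f)\ge L\int f-C$, we get $\limsup\int f\le s^2$. By the compactness of graphon space and Lemma \ref{lem:alon}, a subsequence converges in cut distance to a clique of measure $s$. The $L^1$ distance from a graphon to $\chi_Y$ is at most three times their cut norm distance. So there are sets $Y$, depending on $p$, with $|Y|=s$ and $\|f-\chi_Y\|_1\to0$.

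Let $\lambda$ be given by Lemma \ref{lem:nec}, and assume $\lambda/\lambda_s\to\kappa$. Lemma \ref{lem:rows} applies to almost every row of $f$. Most rows in $Y$ are close to $\one_Y$, so $\kappa\ge1$. If $\kappa>1$, then $\int_Yf_x\to s$ uniformly for almost all $x$, which forces $s=1$. In every case, almost every row is uniformly $o(1)$-close in $L^1$ to $\one_Y$ or to $0$, and the latter can occur only if $\kappa=1$.

Let $X$ be the set of $x$ whose row is close to $\one_Y$. Then $|X\triangle Y|\to0$ and $\lambda\in\Lambda_{|X|}$, and $\kappa=1$ if $|X|<1$. By \eqref{lip}, $K_f=K_{\chi_X}+o(1)$ uniformly. Lemma \ref{lem:logistic} gives $f=F_\lambda(f)\in\cU_X$, so $f=Q^X_\lambda$.

By \eqref{values}, $|X|=t^{1/v}+O(\sqrt p)$ and $\cE(f)=t^{2/v}L+B(z(X))+o(1)$. We also have $B(z(X))\ge\beta(|X|)$. The remaining estimates follow from \eqref{upper} and the continuity of $\beta$.
\end{proof}

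\subsection{Proof of Theorem \ref{thm:diagram}}

Fix a nonempty set $S\subseteq[m]$, and write $s=\gamma(S)$ and $Q_\lambda=Q^S_\lambda$. The next lemma is the counterpart of Lemma \ref{lem:comp1}.

\begin{lemma}\label{lem:comp2}
Let $\lambda,\lambda'\in[0.9\lambda_s,2\lambda_s]$, and suppose $\|f-Q_\lambda\|_1\le\sqrt p\,|\lambda-\lambda'|$. Let $u$ maximize $G_i^{f,\lambda'}$. For small $p$, $Q_\lambda$ fails the test in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda>\lambda'$, $i\notin S$ and $\|u-\one_{I_S}\|_1=o(1)$;
\item[(b)] $\lambda<\lambda'$, $i\in S$ and $\|u\|_1=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=Q_\lambda$ and $w=Q_i$. By \eqref{lip},
\[
G_i^{Q,\lambda}(u)-G_i^{Q,\lambda}(w)=\big[G_i^{f,\lambda'}(u)-G_i^{f,\lambda'}(w)\big]+(\lambda-\lambda')\big(\tau_Q(u)-\tau_Q(w)\big)+O\big(L\sqrt p\,|\lambda-\lambda'|\big).
\]
The bracket is nonnegative. In both cases, \eqref{clique} shows that the middle term equals $|\lambda-\lambda'|(vs^{v-1}+o(1))$.
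\end{proof}

\begin{lemma}\label{lem:window}
If $\mu_S^-<\mu_S^+$, then the values $\lambda\in\Lambda_s$ for which $Q_\lambda$ passes the test form a closed interval. Its endpoints are as stated in Theorem \ref{thm:diagram}.
\end{lemma}

\begin{proof}
Suppose that $Q=Q_{\lambda'}$ fails the test in community $i$, and let $u\in[0,1]^m$ maximize $G_i^{Q,\lambda'}$. By Lemma \ref{lem:rows}, either $u=\one_S+o(1)$, or $u=o(1)$ and $\lambda'\le(1+o(1))\lambda_s$. Since $h'_{p_{ij}}$ is infinite at $0$ and $1$, the point $u$ is interior, and so
\[
u_j=\sigma\big(\logit p_{ij}+\lambda'k_j(u)\big),\qquad k_j(u)=\partial_j\tau_Q(u)/(2\gamma_j).
\]
By \eqref{clique}, $k_j(u)=es^{v-2}\one_{j\in S}+o(1)$ in the first case, and $k_j(u)=o(1)$ in the second. Lemma \ref{lem:logistic} shows that $u$ is within $p^{3/4}$ of $\one_S$ or of $0$, respectively. It also shows that near this point the right side is a contraction in $u$, so the equation has no other solution there.

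The row $Q_i$ solves the same equation, and $Q_i\ne u$. Hence there are only two kinds of failure: $i\notin S$ and $u$ is near $\one_S$, or $i\in S$ and $u$ is near $0$. In both, $\lambda'\le2\lambda_s$. Apply Lemma \ref{lem:comp2} with $f=Q_{\lambda'}$, using \eqref{stiff}. A failure of the first kind persists for all larger $\lambda\in\Lambda_s$, and a failure of the second kind persists for all smaller $\lambda\in\Lambda_s$. So the set of passing values is an interval. It is closed by continuity.

By \eqref{rowvalues}, a failure of the first kind requires $\mu\ge\mu_S^+-o(1)$, and one of the second kind requires $\mu\le\mu_S^-+o(1)$. Conversely, fix $\eta>0$. The rows $\one_S$ and $0$ show that the test fails when $\mu\ge\mu_S^++\eta$ or $\mu\le\mu_S^--\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
The value $t=1$ is symmetric, with unique minimizer $f=1$. So we may assume $t<1$.

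\emph{Statement 1.} If $t\in\Sym$ and $t>t_1$, then $t>\epsilon_0$ by Theorem \ref{thm:first}. By Theorem \ref{thm:structure}, a minimizer has the form $Q^X_\lambda$. It is block constant, so $X=I_S$ for some $S$. Moreover $t=\gamma(S)^v+O(\sqrt p)$ and $B(z^S)=\beta(\gamma(S))+o(1)$. There are finitely many sets $S$, so $S$ is dominant once $p$ is small.

\emph{Statement 2.} Suppose $t\in\Sym$ lies in a small fixed neighborhood of $s^v$. By the previous paragraph and nondegeneracy, each minimizer is a relabeling of some $Q_\lambda$. It passes the test, so $t\in[t_S^-,t_S^+]$ by Lemmas \ref{lem:window} and \ref{lem:fix}(c).

Conversely, let $t=T(Q_\lambda)$, where $Q_\lambda$ passes the test. Let $f=Q^X_{\lambda'}$ be a minimizer. By Theorem \ref{thm:structure}, $z(X)$ approaches the set of solutions of \eqref{qp} at $s$. After a permutation preserving $\gamma$ and $A$, we may assume that $Z=X\triangle I_S$ has measure $\zeta=o(1)$. If $\zeta=0$, then $f=Q_{\lambda'}$, so $\lambda'=\lambda$ and we are done. Suppose $\zeta>0$. Then $|X|<1$, and hence $\lambda'=(1+o(1))\lambda_s$.

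We first show that either $X\supseteq I_S$ or $X\subseteq I_S$. Put $\mu'=\frac12\lambda'v|X|^{v-1}-|X|L$. Apply the test for $f$, together with \eqref{rowvalues}. If $|X\cap I_j|>0$ for some $j\notin S$, comparison with the row $0$ gives $\mu'\ge\mu_S^+-o(1)$. If $|I_i\setminus X|>0$ for some $i\in S$, comparison with the row $\one_X$ gives $\mu'\le\mu_S^-+o(1)$. Since $\mu_S^-<\mu_S^+$, these cannot both happen.

Suppose $X\supseteq I_S$. Then $f\ge(1-\sqrt p)\chi_{I_S}$, so $f\ge Q_{\lambda'}$ by Lemma \ref{lem:fix}(b). Consider the copies of $H$ with a given vertex in $Z$ and all others in $X$. They show that $T(f)-T(Q_{\lambda'})\ge c\zeta$. As $T(f)=T(Q_\lambda)$, we get $\lambda>\lambda'$. If instead $X\subseteq I_S$, the same argument gives $f\le Q_{\lambda'}$, $T(Q_{\lambda'})-T(f)\ge c\zeta$ and $\lambda<\lambda'$. In both cases $\lambda\le2\lambda_s$, and \eqref{stiff} gives
\begin{equation}\label{zeta}
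\zeta\le Cp^{3/4}|\lambda-\lambda'| .
\end{equation}

Let $\rho$ be the supremum of $|f-Q_{\lambda'}|$ on $Z^c\times Z^c$. On that set $\chi_X=\chi_{I_S}$, and $|K_f-K_{Q_{\lambda'}}|\le C(\rho+\zeta)$ by \eqref{lip}. Both graphons are fixed points of $F_{\lambda'}$, so Lemma \ref{lem:logistic} gives $\rho\le Cp^{3/4}(\rho+\zeta)$. Hence $\rho\le\zeta$ and $\|f-Q_{\lambda'}\|_1\le3\zeta$. With \eqref{stiff} and \eqref{zeta}, this yields
\[
\|f-Q_\lambda\|_1\le\sqrt p\,|\lambda-\lambda'| .
\]
Now apply Lemma \ref{lem:comp2} with $u=f_x$ for a typical $x\in Z$. Case (a) applies if $X\supseteq I_S$, and case (b) applies if $X\subseteq I_S$. So $Q_\lambda$ fails the test, a contradiction.

\emph{Statement 3.} For fixed $s$, $\beta(s)$ is a concave function of the symmetric matrix $b$. Each solution $z$ of \eqref{qp} gives a supergradient $zz^{\mathsf T}$. Concave functions are differentiable almost everywhere. So for almost every $b$, the solution is unique at each of the finitely many values $s=\gamma(S)$. First order optimality gives $\mu_S^-\le\mu_S^+$ for dominant $S$, and equality confines $b$ to finitely many hyperplanes. The formula for $\Sym$ follows from Statements 1 and 2 and Theorem \ref{thm:first}.
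\end{proof}

To obtain \eqref{endpoints}, let $H$ be $d$-regular and let $\mu$ be bounded. On $I_S\times I_S$ we have $\lambda K_{Q_\lambda}=d(L+\mu/s)+o(1)$. So the entries of $Q_\lambda$ there are $1-(1+o(1))p^{d-1}\exp(-d\mu/s)/a_{ij}$. All other entries are $O(p)$, so copies of $H$ that leave $I_S$ contribute $O(p^d)$. Expanding $T(Q_\lambda)$ to first order gives \eqref{endpoints}.

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
\emph{Statement 1.} Here $B(z)=s^2\log(1/a')-\log(a/a')\sum z_i^2$ when $\sum z_i=s$. Suppose $a>a'$. For $s=j/m$, the solutions of \eqref{qp} are exactly the vectors $z^S$ with $|S|=j$. Also $\mu_S^+-\mu_S^-=m^{-1}\log(a/a')>0$ for $S\ne[m]$. So all nonempty sets are dominant and nondegenerate, and sets of equal size give the same interval. If $a<a'$, the solution is the constant vector, so only $[m]$ is dominant.

\emph{Statement 2.} Index the communities by $0,\dots,m-1$, and let sums run over $i\ge1$. Given positive integers $w_i$, put $g=1/(2\sum w_i)$, $\gamma_0=1/2$ and $\gamma_i=gw_i$. Write $|z|=z_0+\sum z_i$, and define $b$ by the quadratic form
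\[
B_0(z)=\sum z_i(2\gamma_iz_0-z_i)-2z_0|z| .
\]
Its matrix has distinct rows. Let $|z|=s\ge1/2$ and $y=1/2-z_0$. Let $S\ni0$ be obtained by rounding each $z_i$, $i\ge1$, to the nearer of $0$ and $\gamma_i$. Since $\sum\gamma_iz_i\le1/4$,
\begin{equation}\label{sharp}
B_0(z)+s=\sum z_i(\gamma_i-z_i)+2y\Big(s-\sum\gamma_iz_i\Big)\ge\frac g2\,\|z-z^S\|_1 .
\end{equation}
The left side vanishes at every $z^S$ with $0\in S$. So each such $S$ is dominant, and the linear growth in \eqref{sharp} gives $\mu_S^-<\mu_S^+$. For $w_i=2^i$ these $2^{m-1}$ sets have distinct measures, and hence are nondegenerate. Each gives a component of $\Sym$, in addition to $[t_0,t_1]$.

\emph{Statement 3.} We reduce from \textsc{Subset Sum}, with weights $w_i$ and target $1\le w\le\sum w_i$. Put $s=1/2+gw$ and
\[
B(z)=B_0(z)+\frac{g^2}{8}\,|z|\sum2^{-i}z_i/\gamma_i .
\]
The matrix still has distinct rows. If no subset has sum $w$, then no $S$ has $\gamma(S)=s$. By Theorem \ref{thm:diagram}, $s^v$ stays bounded away from $\Sym$.

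Suppose some subset has sum $w$. On $\{|z|=s\}$, the added term lies in $[0,g^2/8]$ and is $g/8$-Lipschitz in $\|\cdot\|_1$. If $z$ rounds to a set $S$ with $\gamma(S)\ne s$, then $\|z-z^S\|_1\ge g$, so $B(z)+s\ge g^2/2$ by \eqref{sharp}. If $\gamma(S)=s$, then $B(z^S)+s\le g^2/8$ and $B(z)-B(z^S)\ge\frac{3g}8\|z-z^S\|_1$. The values $B(z^S)$ with $\gamma(S)=s$ are distinct. So the set with the smallest value is dominant and nondegenerate, and $\operatorname{dist}(s^v,\Sym)\to0$.
\end{proof}

\section{Bipartite and multipartite models}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
Let $f$ be feasible and have finite entropy. Let $w:[0,1]^2\to[0,1]$ be its off-diagonal block, rescaled. If $H$ has $k$ components, there are $2^k$ ways to assign its sides to the two communities. Applying Finner's inequality to each of them gives
\[
T(f)\le2^k(\gamma(1-\gamma))^{v/2}\|w\|_d^e .
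\]
Equality holds if $w$ depends on only one variable. In particular it holds for $f^\gamma_r$, so feasibility gives $\|w\|_d\ge r$. The function $\hat\psi$ is strictly increasing on $[p^d,1]$. By Jensen's inequality,
\[
\frac{I_{W_0}(f)}{\gamma(1-\gamma)}=\int\psi(w^d)\ge\hat\psi(\|w\|_d^d)\ge\hat\psi(r^d).
\]
This bound is attained by $f^\gamma_r$ if $\hat\psi(r^d)=\psi(r^d)$. Otherwise it is attained by the graphons described in the theorem.

In the latter case, let $f$ be any minimizer. Then $\|w\|_d=r$, the function $w$ takes only the values $q_\pm$, and Finner's inequality is an equality. Since $d\ge2$, distinct vertices of $H$ lie in distinct sets of edges. In this situation, equality in Finner's inequality forces each factor to be a product of functions of one variable \cite{Fin}. So $w(x,y)=w_1(x)w_2(y)$. If neither factor were constant, $w$ would take at least three values. Hence $w$ depends on one variable, and $\|w\|_d=r$ fixes the proportion $\alpha$.

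The unsplit community is the only class of rows that is joined to both other classes. Its measure distinguishes the two minimizers when $\gamma\ne1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
Let $f$ be a minimizer, and let $I_i$ be a community whose rows are not almost all equal. Since $f$ vanishes on $I_i\times I_i$, each copy of $H$ has at most one vertex in $I_i$. Keep $f$ fixed on $I_i^c\times I_i^c$ and vary the rows in $I_i$. Up to additive constants, $T$ is then $\int_{I_i}\tau_f(f_x)\,dx$, and $\lambda T-\cE$ is $\int_{I_i}G_i^{f,\lambda}(f_x)\,dx$. By Lemma \ref{lem:nec}, the second integrand is almost everywhere constant.

We can choose two distinct typical rows $u,u'$ of $I_i$, and $\alpha\in(0,1)$, so that $\alpha\tau_f(u)+(1-\alpha)\tau_f(u')$ is the mean of $\tau_f(f_x)$ over $I_i$. Give the row $u$ to a fraction $\alpha$ of $I_i$, and the row $u'$ to the rest. This preserves $T$ and $\cE$, so the result is a minimizer. It is not block constant, and the communities treated earlier still have at most two distinct rows. Treating the communities in turn proves both statements.
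\end{proof}

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item What is the boundary of $\Sym$ when $p$ is not small? The one-vertex test alone cannot be the answer. By Lemma \ref{lem:window}, $Q^S_\lambda$ passes it on an interval whenever $\mu_S^-<\mu_S^+$, even if $S$ is not dominant.
\item Theorem \ref{thm:first} allows zero entries and arbitrary $H$, while Theorem \ref{thm:diagram} does not. Without Assumption \ref{ass}, cliques need not be optimal to leading order. What replaces the program \eqref{qp}?
\item When $\gamma\ne1/2$, which of the two minimizers in Theorem \ref{thm:bip} does the conditioned graph select? This depends on terms of order smaller than $n^2$.
\item Does Theorem \ref{thm:multi} hold when the communities have internal edges? For $m=1$ this is the question, discussed in \cite{LZ,LIKNY}, of whether two blocks always suffice.
\end{enumerate}

\end{document}
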